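\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Au}{\mathcal{A}^{\mathrm{univ}}}
\newcommand{\Bu}{B^{\mathrm{univ}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\e}{\varepsilon}
\newcommand{\AP}{\Phi_{\geq -1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Dih}{Dih}

\begin{document}

\begin{center}
{\Large\bf Denominators and cluster automorphisms in finite type}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Chang and Zhu on the cluster automorphism group of a coefficient free cluster algebra $\A$ of finite type. The piecewise-linear involutions $\tau_\pm$ of the almost positive roots come from cluster automorphisms, and these generate $\Aut(\A)$, except in type $D_{2m}$, where the symmetries of the Dynkin diagram form an additional direct factor. The proof rests on one observation about denominators: if an exchange relation $yy'=1+M$ has an initial variable among the factors of $M$, then it is an exchange relation of the initial bipartite seed. No cluster categories, folding or induction on the rank are needed. We also recover the uniqueness of the bipartite belt and the isomorphism between $\Aut(\A)$ and the cluster automorphism group of the FZ-universal cluster algebra.
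\end{abstract}

\tableofcontents

\section{Introduction}

A cluster algebra, in the sense of Fomin and Zelevinsky \cite{FZ02}, comes with distinguished generators, which are grouped into clusters and related by mutations. The algebra automorphisms respecting this structure are the cluster automorphisms of Assem, Schiffler and Shramchenko \cite{ASS12}. They form a group $\Aut(\A)$.

Let $\A$ be coefficient free, indecomposable, of finite type and of rank at least two. Its cluster variables are indexed by the set $\AP$ of almost positive roots of a root system \cite{FZ03}, and two piecewise-linear involutions $\tau_\pm$ generate a dihedral group $D_\tau$ of permutations of this set \cite{FZ03a}. Chang and Zhu \cite{CZ} proved that $\tau_\pm$ are induced by cluster automorphisms, and that
\[
\Aut(\A)\cong
\begin{cases}
D_\tau\times S_3 & \text{in type $D_4$,}\\
D_\tau\times \Z_2 & \text{in type $D_{2m}$, $m\geq 3$,}\\
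D_\tau & \text{in all other types.}
\end{cases}
\]
The purpose of this paper is to give a simpler proof of these statements (Theorems \ref{thm:tau} and \ref{thm:main}).

The difficulty is to show that there are no further automorphisms. In \cite{CZ}, the simply laced types are settled by comparison with the groups found in \cite{ASS12} through cluster categories, and the other types by folding \cite{D08}. Another route is provided by Josuat-Verg\`es \cite{JV}, who determines the automorphism group of the generalized cluster complex of every finite Coxeter group. That theorem is more general, and yields the one above after the extra symmetries of the Coxeter graphs $B_2$, $F_4$, $G_2$ are discarded. Its proof is an induction on the rank through links of vertices, which treats in turn reducible complexes, stabilizers of pairs of vertices and stabilizers of vertices.

We argue with the exchange relations themselves. In a bipartite seed they all have the form $yy'=1+M$. Comparing the lowest monomials of the two sides shows that if one factor of $M$ is an initial variable, then all are (Lemma \ref{lem:key}). The property of being initial therefore spreads along the diagram, and each cluster variable lies in only two bipartite clusters (Theorem \ref{thm:bip}). The description of $\Aut(\A)$ follows at once. Besides the Laurent phenomenon, we use only the basic results of Fomin and Zelevinsky stated in Theorems \ref{thm:FZ} and \ref{thm:orbits}. The list of Dynkin diagrams is consulted only at the end, to name the groups.

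Some of the ingredients have precedents. Moving a root into the negative simple roots by an element of $D_\tau$ is a standard device from \cite{FZ03a}. Exchange relations in which one monomial contains no cluster variable are called primitive, and they were classified in finite type in \cite[Lemma 12.7]{FZ07} and \cite[Theorem 1.5]{YZ08}. Lemma \ref{lem:key} is close to that classification, but its proof does not use it. The form in which we state Theorem \ref{thm:main} is modelled on \cite[Theorem 1.1]{JV}.

Three further results of \cite{CZ} come out as consequences: the uniqueness of the bipartite belt (Corollary \ref{cor:belt}), the behaviour of $\Aut(\A)$ under folding (Corollary \ref{cor:fold}), and the isomorphism with the cluster automorphism group of the FZ-universal cluster algebra (Theorem \ref{thm:univ}).

Section \ref{sec:prelim} fixes notation and states the quoted results. Section \ref{sec:main} contains the proof of the main theorem, and Section \ref{sec:univ} deals with universal coefficients.

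\section{Preliminaries}\label{sec:prelim}

\subsection{Cluster algebras}

Let $I=\{1,\dots,n\}$ with $n\geq2$, and write $[a]_+=\max(a,0)$. A \emph{seed} $(\y,C)$ consists of a \emph{cluster} $\y=(y_i)_{i\in I}$, which freely generates a field of rational functions over $\Q$, and a skew-symmetrizable integer matrix $C=(c_{ij})$. The \emph{mutation} $\mu_k$ replaces $y_k$ by the element $y_k'$ given by the \emph{exchange relation}
\[
y_ky_k'=\prod_i y_i^{[c_{ik}]_+}+\prod_i y_i^{[-c_{ik}]_+}.
\]
It changes the signs of row $k$ and column $k$ of $C$, and replaces every other entry by
\begin{equation}\label{eq:mut}
c_{ij}+[c_{ik}]_+[c_{kj}]_+-[-c_{ik}]_+[-c_{kj}]_+ .
\end{equation}
Fix an initial seed. The seeds obtained from it by mutations and relabellings are the seeds of a \emph{cluster algebra} $\A$, which is the ring generated by the elements of their clusters, the \emph{cluster variables}. Each cluster variable is a Laurent polynomial in any given cluster \cite[Theorem 3.1]{FZ02}.

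Two indices $i,j$ are \emph{neighbours} in $(\y,C)$ if $c_{ij}\neq0$. We assume that the resulting graph is connected, a property preserved by mutation. The seed, or its cluster, is \emph{bipartite} if every vertex is a source or a sink, that is, if no column of $C$ has entries of both signs. Its exchange relations then read
\begin{equation}\label{eq:bip}
y_iy_i'=1+\prod_j y_j^{|c_{ji}|}.
\end{equation}

In Section \ref{sec:univ} only, seeds also have \emph{frozen variables}. These are never mutated and are adjoined to the generators of the algebra. Each contributes a further row to $C$, which enters the exchange relations and mutates by the same rules.

\subsection{Roots and piecewise-linear transformations}

From now on $\A$ is of finite type. By \cite[Theorem 1.8]{FZ03} we may take a bipartite initial seed $(\x,B)$ such that $a_{ii}=2$, $a_{ij}=-|b_{ij}|$ $(i\neq j)$ is a Cartan matrix of finite type. Choose signs $\e(i)=\pm$ with $b_{ij}=\e(i)|b_{ij}|$, and let $I=I_+\sqcup I_-$ be the corresponding partition. Neighbours have opposite signs. The variables $x_i$ are called \emph{initial}, and we write their exchange relations as
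\[
x_kx_k'=1+M_k,\qquad M_k=\prod_j x_j^{|b_{jk}|}.
\]

Let $\Phi$ be the root system with simple roots $\alpha_i$ and reflections $s_i(\alpha_j)=\alpha_j-a_{ij}\alpha_i$. The set $\AP$ consists of the positive roots and the roots $-\alpha_i$. We write $[\alpha:\alpha_i]$ for the coefficient of $\alpha_i$ in $\alpha$, and $\x^\alpha=\prod_i x_i^{[\alpha:\alpha_i]}$.

\begin{thm}[{\cite[Theorems 1.9, 1.12, 1.13]{FZ03}}]\label{thm:FZ}
The following hold, with or without frozen variables.
\begin{enumerate}
\item[(a)] There is a bijection $\alpha\mapsto x[\alpha]$ from $\AP$ to the non-frozen cluster variables such that $x[\alpha]=\x^{-\alpha}P_\alpha(\x)$, where $P_\alpha$ is a polynomial with non-zero constant term.
\item[(b)] A seed is determined by its cluster.
\item[(c)] If $x_i$ and $x[\alpha]$ lie in a common cluster, then $[\alpha:\alpha_i]\leq0$.
\end{enumerate}
\end{thm}

Part (c) says that roots in a common cluster are compatible, the compatibility degree of $-\alpha_i$ and $\alpha$ being $[\alpha:\alpha_i]_+$. Note that $x[-\alpha_i]=x_i$ and $x[\alpha_i]=x_i'$. Let $\ord_i$ denote the order of vanishing along $x_i=0$. For a Laurent polynomial in $\x$ this is the least exponent of $x_i$, so (a) gives $\ord_i x[\alpha]=-[\alpha:\alpha_i]$.

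For $\e=\pm$, the involution $\tau_\e$ of $\AP$ is defined in \cite{FZ03a} by
\begin{equation}\label{eq:tau}
[\tau_\e\alpha:\alpha_i]=
\begin{cases}
-[\alpha:\alpha_i]+\sum_j|b_{ij}|\,[\alpha:\alpha_j]_+ & \text{if $i\in I_\e$,}\\
[\alpha:\alpha_i] & \text{otherwise.}
\end{cases}
\end{equation}
Put $D_\tau=\langle\tau_+,\tau_-\rangle$. Let $h$ be the Coxeter number and $w_0$ the longest element of the Weyl group, and define $i^*$ by $w_0(\alpha_i)=-\alpha_{i^*}$. The next result concerns root systems only.

\begin{thm}[{\cite[Theorem 2.6]{FZ03a}}]\label{thm:orbits}
Every $D_\tau$-orbit in $\AP$ contains a negative simple root, and the negative simple roots in the orbit of $-\alpha_i$ are $-\alpha_i$ and $-\alpha_{i^*}$. The group $D_\tau$ is dihedral, of order $h+2$ if $w_0=-1$ and of order $2(h+2)$ otherwise.
\end{thm}

\subsection{Automorphism groups}

\begin{defn}[\cite{ASS12,CZb}]
A ring automorphism $f$ of a cluster algebra is a \emph{cluster automorphism} if it permutes the frozen variables, if there are any, and for some cluster $\y$ the image $f(\y)$ is a cluster with $f(\mu_k\y)=\mu_kf(\y)$ for all $k$.
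\end{defn}

The usual reformulation \cite{ASS12,CZb}, valid with frozen variables too, is as follows.

\begin{lem}\label{lem:aut}
A cluster automorphism $f$ takes every seed $(\y,C)$ to a seed $(f(\y),\pm C)$. Conversely, if $(\y,C)$ and $(\z,\pm C)$ are seeds, then $\y\mapsto\z$ extends to a unique cluster automorphism.
\end{lem}

\begin{proof}
An exchange relation determines its column of $C$ up to sign. These signs agree for neighbours, because $c_{ij}c_{ji}<0$, and so they all agree. This proves the first statement for the seed in the definition. Replacing $C$ by $-C$ commutes with mutation and leaves the exchange relations unchanged. Hence a field automorphism that takes one seed $(\y,C)$ to a seed with matrix $\pm C$ does so for every seed, and permutes the cluster variables. Both statements follow.
\end{proof}

We call $f$ \emph{direct} or \emph{inverse} according to the sign. In either case it takes bipartite clusters to bipartite clusters. We need two families of examples.

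The mutations $\mu_k$ with $k\in I_\e$ commute, and their product $\mu_\e$ takes $B$ to $-B$. So there is an inverse cluster automorphism $f_\e$ with
\[
f_\e(x_k)=x_k'\quad(k\in I_\e),\qquad f_\e(x_j)=x_j\quad(j\in I_{-\e}).
\]
It is an involution, since it fixes $M_k$ for $k\in I_\e$.

Let $\Gamma$ be the group of permutations $\sigma$ of $I$ with $a_{\sigma i,\sigma j}=a_{ij}$. For such a $\sigma$ there is a sign $\eta$ with $\e(\sigma i)=\eta\,\e(i)$ for all $i$, and then $b_{\sigma i,\sigma j}=\eta\, b_{ij}$. Thus $x_i\mapsto x_{\sigma i}$ is a cluster automorphism, also denoted $\sigma$, and
\begin{equation}\label{eq:conj}
\sigma f_\e\sigma^{-1}=f_{\eta\e}.
\end{equation}
By Lemma \ref{lem:aut} and Theorem \ref{thm:FZ}(b), $\Gamma$ is exactly the stabilizer of the set $\x$ in $\Aut(\A)$.

\section{Cluster automorphisms and piecewise-linear transformations}\label{sec:main}

\subsection{The action of $D_\tau$}

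\begin{thm}\label{thm:tau}
For all $\alpha\in\AP$ we have $f_\e(x[\alpha])=x[\tau_\e\alpha]$.
\end{thm}

\begin{proof}
There is a permutation $t$ of $\AP$ with $f_\e(x[\alpha])=x[t\alpha]$. Throughout the proof $j\in I_{-\e}$ and $k\in I_\e$. It suffices to show that, for all $\alpha$,
\[
[t\alpha:\alpha_j]\leq[\tau_\e\alpha:\alpha_j],\qquad
[t\alpha:\alpha_k]\geq[\tau_\e\alpha:\alpha_k].
\]
Indeed, $t$ and $\tau_\e$ permute the same finite set, so the two sides of each inequality have the same sum over $\alpha$, and equality must hold throughout. For negative simple $\alpha$ we have $t\alpha=\tau_\e\alpha$ by definition. Let $\alpha=\sum d_i\alpha_i$ be positive.

Since $\ord_jf_\e(x_i)=\ord_jx_i$ for all $i$, applying $f_\e$ to a Laurent polynomial cannot lower $\ord_j$. This is the first inequality.

Next, $f_\e$ fixes the $x_j$ and sends each $x_k$ to $x_k^{-1}$ times a non-zero polynomial in the $x_j$. So $[t\alpha:\alpha_k]$ is the highest exponent of $x_k$ in $x[\alpha]$. To bound it, expand $x[\alpha]$ in the cluster $\mu_{-\e}\x$:
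\[
x[\alpha]=\sum_u L_u\prod_j (x_j')^{u_j}=\sum_u L_u\prod_j(1+M_j)^{u_j}x_j^{-u_j}.
\]
Here the $L_u$ are Laurent polynomials in the $x_k$, and the $M_j$ are monomials in the $x_k$. The coefficient of $\prod_jx_j^{-d_j}$ is therefore a multiple of $\prod_j(1+M_j)^{d_j}$ in the Laurent ring of the $x_k$. By Theorem \ref{thm:FZ}(a), this coefficient is non-zero and its lowest exponent of $x_k$ is $-d_k$. Its highest exponent of $x_k$ is thus at least $-d_k+\sum_j|b_{kj}|d_j=[\tau_\e\alpha:\alpha_k]$.
\end{proof}

As $\Aut(\A)$ acts faithfully on the cluster variables, we may identify $D_\tau$ with the subgroup $\langle f_+,f_-\rangle$ of $\Aut(\A)$.

\subsection{Bipartite seeds}

\begin{lem}\label{lem:key}
Suppose that $yy'=1+M$, where $y,y'$ are cluster variables and $M$ is a product of variables from a single cluster. If one factor of $M$ is initial, then all its factors are initial, and for some $k$ we have $\{y,y'\}=\{x_k,x_k'\}$ and $M=M_k$.
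\end{lem}

\begin{proof}
Let $x_l$ be a factor of $M$. By Theorem \ref{thm:FZ}(c) every factor has $\ord_l\geq0$, so $\ord_lM>0$. Hence $1$ is the only monomial of $1+M$ in which the exponent of $x_l$ is minimal. Write $y=x[\beta]$ and $y'=x[\beta']$. By Theorem \ref{thm:FZ}(a), the monomial $\x^{-\beta-\beta'}$ occurs in $yy'$, and all its exponents are minimal. So $\beta+\beta'=0$. This means that $\{\beta,\beta'\}=\{-\alpha_k,\alpha_k\}$ for some $k$, and then $M=x_kx_k'-1=M_k$.

If $M$ had a non-initial factor, that factor would have $\ord_i<0$ for some $i$. By Theorem \ref{thm:FZ}(c), $x_i$ would not be a factor of $M$, so every factor would have $\ord_i\leq0$. This gives $\ord_iM_k<0$, which is false.
\end{proof}

\begin{thm}\label{thm:bip}
The only bipartite clusters containing $x_l$ are $\x$ and $f_{-\e(l)}(\x)$. Consequently $D_\tau$ acts transitively on the bipartite clusters, regarded as sets.
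\end{thm}

\begin{proof}
Let $(\y,C)$ be a bipartite seed, and call a vertex $i$ of its graph initial if $y_i$ is initial. Lemma \ref{lem:key}, applied to \eqref{eq:bip}, says that if one neighbour of a vertex is initial, then all its neighbours are. So if both ends of an edge are initial, the same holds for every edge meeting it. The graph is connected, so one such edge forces $\y=\x$ as sets.

Now suppose that $y_j=x_l$, and choose a neighbour $i$ of $j$. By the lemma at $i$, we have $y_i\in\{x_k,x_k'\}$ for some $k$ such that $x_l$ occurs in $M_k$. In particular $\e(k)=-\e(l)$. If $y_i=x_k$, both ends of the edge $ij$ are initial, and $\y=\x$. If $y_i=x_k'$, the same applies to the bipartite cluster $f_{-\e(l)}(\y)$, because $f_{-\e(l)}$ fixes $x_l$ and sends $x_k'$ to $x_k$.

Finally, by Theorems \ref{thm:orbits} and \ref{thm:tau}, any bipartite cluster is carried by some element of $D_\tau$ to one containing an initial variable, hence to $\x$ or $f_\pm(\x)$.
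\end{proof}

\begin{exm}
For the quiver $1\to2\leftarrow3$, four clusters contain $x_2$. The clusters $\{x_1,x_2,x_3\}$ and $\{x_1',x_2,x_3'\}$ are bipartite. In the other two, $x_2$ has one initial and one non-initial neighbour. Its exchange binomials there are $x_1'+x_3$ and $x_1+x_3'$, which are not of the form $1+M$.
\end{exm}

The \emph{bipartite belt} \cite{FZ07} consists of the seeds obtained from $(\x,B)$ by applying $\mu_+$ and $\mu_-$ alternately.

\begin{cor}[{\cite[Corollary 3.6]{CZ}}]\label{cor:belt}
Up to relabelling, every bipartite seed of $\A$ lies on the bipartite belt. In particular its diagram is the Dynkin diagram of $\Phi$, and $\A$ has only one bipartite belt.
\end{cor}

\begin{proof}
Cluster automorphisms commute with mutations, so $f_{\e_1}\cdots f_{\e_r}(\x)=\mu_{\e_r}\cdots\mu_{\e_1}\x$. Apply Theorems \ref{thm:bip} and \ref{thm:FZ}(b).
\end{proof}

\subsection{Cluster automorphism groups}

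\begin{thm}\label{thm:main}
We have $\Aut(\A)=D_\tau\Gamma$, a group of order $(h+2)|\Gamma|$. If $\A$ is not of type $D_{2m}$, then $\Aut(\A)=D_\tau$. In type $D_{2m}$ we have $\Aut(\A)=D_\tau\times\Gamma$, where $\Gamma\cong S_3$ for $m=2$ and $\Gamma\cong\Z_2$ for $m\geq3$.
\end{thm}

\begin{proof}
Let $f\in\Aut(\A)$. The cluster $f(\x)$ is bipartite, so by Theorem \ref{thm:bip} it equals $g(\x)$, as a set, for some $g\in D_\tau$. Then $g^{-1}f\in\Gamma$. Thus $\Aut(\A)=D_\tau\Gamma$, and it remains to find $D_\tau\cap\Gamma$.

Suppose that $w_0\neq-1$. The type is $A_n$, $D_{2m+1}$ or $E_6$, and $|\Gamma|=2$. Choose $i\neq i^*$ and, by Theorem \ref{thm:orbits}, an element $g\in D_\tau$ with $g(x_i)=x_{i^*}$. By Theorem \ref{thm:bip}, either $g$ or $f_{-\e(i^*)}g$ lies in $\Gamma$. Both send $x_i$ to $x_{i^*}$, so $D_\tau$ contains the non-trivial element of $\Gamma$.

Suppose that $w_0=-1$. By Theorem \ref{thm:orbits}, distinct initial variables lie in distinct $D_\tau$-orbits, so $D_\tau\cap\Gamma=1$. Here $\Gamma$ is trivial except in type $D_{2m}$. In that type $\Gamma$ is as stated and fixes the branch vertex. It therefore preserves the signs $\e(i)$, and commutes with $D_\tau$ by \eqref{eq:conj}.

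In both cases the order is given by Theorem \ref{thm:orbits}.
\end{proof}

Table \ref{tab} lists the groups, with $\Dih_r$ denoting the dihedral group of order $2r$.

\begin{table}[ht]
\[
\begin{array}{lcl@{\qquad\quad}lcl}
\text{Type} & h & \Aut(\A) & \text{Type} & h & \Aut(\A)\\ \hline
A_n\ (n\geq2) & n+1 & \Dih_{n+3} & E_6 & 12 & \Dih_{14}\\
B_n,\ C_n & 2n & \Dih_{n+1} & E_7 & 18 & \Dih_{10}\\
D_4 & 6 & \Dih_4\times S_3 & E_8 & 30 & \Dih_{16}\\
D_{2m}\ (m\geq3) & 4m-2 & \Dih_{2m}\times\Z_2 & F_4 & 12 & \Dih_7\\
D_{2m+1}\ (m\geq2) & 4m & \Dih_{4m+2} & G_2 & 6 & \Dih_4
\end{array}
\]
\caption{Cluster automorphism groups in finite type}\label{tab}
\end{table}

\begin{cor}[{\cite[Theorem 3.5]{CZ}}]\label{cor:fold}
Let $\tilde\A$ be of type $A_{2n-1}$ $(n\geq2)$, $D_{n+1}$ $(n\geq4)$, $E_6$ or $D_4$, and let $\A$ be of the folded type $B_n$, $C_n$, $F_4$ or $G_2$ respectively. The automorphism group $\tilde\Gamma$ of the initial quiver of $\tilde\A$ is normal in $\Aut(\tilde\A)$, and $\Aut(\tilde\A)/\tilde\Gamma\cong\Aut(\A)$.
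\end{cor}

\begin{proof}
In these types the diagram symmetries fix a vertex. So they are all quiver automorphisms and commute with $\tilde f_\pm$. By Theorem \ref{thm:main}, $\tilde\Gamma$ is normal, and the quotient has order $h+2$ and is generated by the images of the involutions $\tilde f_\pm$. It is therefore dihedral of order $h+2$. The same is true of $\Aut(\A)$, as the two types have the same Coxeter number.
\end{proof}

\section{FZ-universal cluster algebras}\label{sec:univ}

The algebra $\Au$ of \cite[Theorem 12.4]{FZ07} has one frozen variable $p_\gamma$ for each almost positive coroot $\gamma\in\AP^\vee$. Write $\gamma=\sum\gamma_i\alpha_i^\vee$. The initial matrix $\Bu$ is obtained from $B$ by adding the rows
\[
r_\gamma=(\e(i)\gamma_i)_{i\in I},
\]
which are pairwise distinct. The involutions $\tau_\pm$ act on $\AP^\vee$ by \eqref{eq:tau} with $B$ transposed. Setting every $p_\gamma$ equal to $1$ gives a surjective ring homomorphism $\pi:\Au\to\A$ that takes seeds to seeds and commutes with mutations. The lift of $f_\pm$ in the following proof is the one used by Chang and Zhu.

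\begin{thm}[{\cite[Theorem 4.2]{CZ}}]\label{thm:univ}
The map $\pi$ induces an isomorphism $\Aut(\Au)\cong\Aut(\A)$.
\end{thm}

\begin{proof}
Let $F\in\Aut(\Au)$. By Lemma \ref{lem:aut}, $(\pi F(\x),\pm B)$ is a seed of $\A$, so there is $f\in\Aut(\A)$ with $f(x_i)=\pi F(x_i)$. The maps $f\pi$ and $\pi F$ agree on the $x_i$ and the $p_\gamma$, hence everywhere. Thus $F\mapsto f$ is a group homomorphism.

\emph{Injectivity.} The map $\pi$ sends the non-frozen cluster variables of $\Au$ onto those of $\A$. It does so bijectively, since both sets have $|\AP|$ elements. So if $f=1$, then $F$ fixes every $x_k$ and $x_k'$, and hence the exchange binomial $x_kx_k'$. Exactly one of the two monomials of this binomial involves the $x_i$. Therefore $F$ fixes both monomials, and also $\prod_\gamma p_\gamma^{r_\gamma(k)}$, for every $k$. As $F$ permutes the $p_\gamma$ and the rows $r_\gamma$ are distinct, $F=1$.

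\emph{Surjectivity.} By Theorem \ref{thm:main} it is enough to lift $\Gamma$ and $f_\pm$. For $\sigma\in\Gamma$, the relabelling $x_i\mapsto x_{\sigma i}$, $p_\gamma\mapsto p_{\sigma\gamma}$ multiplies $\Bu$ by the sign $\eta$, so it defines a lift of $\sigma$. For $f_\e$, let $r'_\gamma$ be the row of $p_\gamma$ in $\mu_\e\Bu$. For $k\in I_\e$ and $j\in I_{-\e}$, the mutation rule \eqref{eq:mut} gives
\[
r'_\gamma(k)=-\e\gamma_k,\qquad
r'_\gamma(j)=\e\Bigl(-\gamma_j+\sum_{k\in I_\e}|b_{kj}|\,[\gamma_k]_+\Bigr).
\]
In other words $r'_\gamma=-r_{\tau_{-\e}\gamma}$. So after its frozen rows are permuted by $\tau_{-\e}$, the matrix $\mu_\e\Bu$ becomes $-\Bu$. By Lemma \ref{lem:aut}, the assignment $\x\mapsto\mu_\e\x$, $p_\gamma\mapsto p_{\tau_{-\e}\gamma}$ is a cluster automorphism, and it lifts $f_\e$.
\end{proof}

\end{document}
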